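\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}

\newcommand{\clh}{\mathcal{H}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\bbr}{\mathbb{R}}

\title{Commuting CCR flows whose product is of type II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $E_0$-semigroup over a closed convex cone $P\subset\bbr^2$ restricts to a one-parameter $E_0$-semigroup on each ray of $P$. We show that for every $G_\delta$ set of rays there is an $E_0$-semigroup over $P$ which is the CCR flow of infinite index along the rays in that set and is of type II along all the others. In particular, the product of two commuting $E_0$-semigroups of type I need not be of type I, and the type can change from one interior ray to another.
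\end{abstract}

\noindent {\bf AMS Classification No. :} {Primary 46L55; Secondary 28A75, 81S25.}

\tableofcontents

\section{Introduction}

An $E_0$-semigroup over the quarter plane is a pair of commuting one-parameter $E_0$-semigroups $\beta$ and $\gamma$. Besides these two, it contains the one-parameter semigroups $\{\beta_{at}\circ\gamma_{bt}\}_{t\geq0}$ for $a,b>0$. This paper is about the relation between their types. We begin with the definitions and the earlier work, then state the results, and then describe the construction.

Hilbert spaces are complex and separable. A \emph{cone} is a closed convex cone $P\subset\bbr^d$ with $P-P=\bbr^d$ and $P\cap-P=\{0\}$. An \emph{$E_0$-semigroup over $P$} is a semigroup $\alpha=\{\alpha_p\}_{p\in P}$ of unital normal $*$-endomorphisms of $B(\clh)$, with $\alpha_0$ the identity, such that $p\mapsto\alpha_p(T)$ is weakly continuous for each $T\in B(\clh)$. Two $E_0$-semigroups are \emph{conjugate} if a $*$-isomorphism of the underlying algebras intertwines them. A \emph{unit} of $\alpha$ is a strongly continuous semigroup $\{u_p\}_{p\in P}$ of bounded operators with $u_0=1$ and
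\[
\alpha_p(T)u_p=u_pT\qquad(p\in P,\ T\in B(\clh)).
\]

Suppose that $P=[0,\infty)$. Then $\alpha$ is of \emph{type I} if, for every $t>0$, the vectors
\[
u^{1}_{t_1}u^{2}_{t_2}\cdots u^{q}_{t_q}\zeta\qquad(u^i\textrm{ units},\ t_1+\cdots+t_q=t,\ \zeta\in\clh)
\]
are total in $\clh$. It is of \emph{type II} if it has a unit but is not of type I, and of \emph{type III} if it has no unit. The type is unchanged by cocycle conjugacy and by a linear change of time. Arveson classified the semigroups of type I by their index \cite{Arveson}. Examples of type II were constructed by Powers \cite{Powers} and, from random sets, by Tsirelson \cite{Tsirelson} and Liebscher \cite{Liebscher}. In this paper the word ``type'' always refers to one-parameter semigroups. For an $E_0$-semigroup $\alpha$ over a cone $P$ and $0\neq p\in P$, we call the type of $\{\alpha_{sp}\}_{s\geq0}$ the \emph{type of $\alpha$ along the ray through $p$}.

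We use Guichardet's model of the symmetric Fock space \cite{Guichardet}. Let $(X,\mu)$ be a non-atomic $\sigma$-finite standard measure space, and let $\Omega(X)$ be the set of finite subsets of $X$. Give $\Omega(X)$ the measure $\nu$ which has mass one at $\emptyset$ and is the image of $\mu^{\otimes n}/n!$ on the $n$-point sets. Then $L^2(\Omega(X))$ is the symmetric Fock space of $L^2(X)$, and the indicator function of $\{\emptyset\}$ is the vacuum. A partition $X=X_-\sqcup X_+$ gives
\[
\Omega(X)=\Omega(X_-)\times\Omega(X_+),\qquad L^2(\Omega(X))=L^2(\Omega(X_-))\otimes L^2(\Omega(X_+)).
\]
A strongly continuous semigroup $\{S_p\}_{p\in P}$ of isometries on a Hilbert space determines a \emph{CCR flow} on its Fock space. This is the $E_0$-semigroup which takes the Weyl operator of $f$ to the Weyl operator of $S_pf$ (Prop.~4.7 of \cite{ASS}). The \emph{CCR flow of infinite index} is the one given by the right shift on $L^2((0,\infty),\ell^2)$. It is of type I.

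The question that concerns us goes back to Shalit \cite{Shalit}. He studied the $E_0$-dilation $(\beta,\gamma)$ of a strongly commuting pair of quantum Markov semigroups, and proved that $\beta$ and $\gamma$ are of type I when the generators are bounded. He pointed out that this does not rule out a new kind of semigroup appearing as $\{\beta_{at}\circ\gamma_{bt}\}_{t\geq0}$. The general question behind his remark is the following.

\begin{quote}
If $\beta$ and $\gamma$ are commuting $E_0$-semigroups of type I, must the semigroup $\{\beta_{at}\circ\gamma_{bt}\}_{t\geq0}$ be of type I?
\end{quote}

The examples studied since then suggest a positive answer. The CCR flows over cones \cite{ASS,AS}, the CAR flows \cite{Srinivasan} and the semigroups with decomposable product system \cite{NS} are of type I along every ray. One can obtain other types by pulling back a one-parameter semigroup along a linear functional which is non-negative on $P$, and by taking finite tensor products. However, a finite tensor product is of type I exactly when all its factors are. So an example obtained in this way is of type I either along all interior rays or along none. The survey of the multiparameter theory in \cite{Compendium} lists the methods of Powers and of Tsirelson as unexplored in higher dimensions.

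We show that the answer is negative, and that the type can depend on the ray in a very irregular way. The rays of a cone in $\bbr^2$ form a compact interval.

\begin{thm}
\label{main}
Let $P\subset\bbr^2$ be a cone and let $\Theta$ be a $G_\delta$ set of rays of $P$. There is an $E_0$-semigroup $\alpha$ over $P$, possessing a unit, such that the following hold for $0\neq p\in P$.
\begin{enumerate}
\item[(1)] If the ray through $p$ belongs to $\Theta$, then $\{\alpha_{sp}\}_{s\geq0}$ is conjugate to the CCR flow of infinite index.
\item[(2)] If the ray through $p$ does not belong to $\Theta$, then $\{\alpha_{sp}\}_{s\geq0}$ is of type II.
\end{enumerate}
\end{thm}

\begin{crlre}
\label{commuting}
There are commuting $E_0$-semigroups $\beta$ and $\gamma$, each conjugate to the CCR flow of infinite index, such that $\{\beta_{at}\circ\gamma_{bt}\}_{t\geq0}$ is of type II for all $a,b>0$. There is another such pair for which this semigroup is of type II when $a/b$ is rational and of type I when $a/b$ is irrational.
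\end{crlre}

\begin{crlre}
\label{higher}
Let $P\subset\bbr^d$ be a cone with $d\geq2$, and let $p,q\in P$ be linearly independent. Some $E_0$-semigroup over $P$ is of type I along the ray through $p$ and of type II along the ray through $q$.
\end{crlre}

Two questions remain. Our examples have infinite index, and we do not decide whether a ray of type II can occur in Shalit's dilation of a pair of semigroups on a matrix algebra. We also do not know whether the rays of type I form a $G_\delta$ set for every $E_0$-semigroup over $P$.

Let us describe the construction. We regard $\bbr^2$ as space-time and the rays of $P$ as spacelike directions. A particle carries finitely many smaller particles, which it releases and later picks up again. Each of these does the same on a smaller scale, and so on. The resulting cascade accumulates on a compact set $K$. A spacelike line which misses $K$ is crossed by finitely many particles, while a line which meets $K$ is almost surely crossed by infinitely many. The type along a ray is therefore decided by whether the projection of $K$ in that direction has measure zero. Most of the work consists in defining a reversible and causal evolution for all finite configurations, in which different cascades may interfere.

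Three ideas are borrowed. Type II is detected by an infinite random set, as in \cite{Tsirelson,Liebscher}. The set $K$ comes from the Venetian blind construction, which Davies \cite{Davies}, Talagrand \cite{Talagrand} and Falconer \cite{Falconer} used to prescribe projections. Finally, we deform a free system by changing the position of a half-line algebra relative to the translations, a device familiar from wedge-local quantum field theory (see for instance \cite{Tanimoto}).

In Section 2 we define the particles and list the properties of a typical configuration. In Section 3 we define the interaction and construct the unitaries that implement it. The theorem and its corollaries are proved in Section 4. The appendix contains the version of the Venetian blind construction that we need.

\section{Particles and their tracks}

We write points of $\bbr^2$ as $(x,t)$ and call $t$ the time. The norm on $\bbr^2$ is the maximum norm, and $|\cdot|$ applied to a set denotes Lebesgue measure. All cones in $\bbr^2$ are linearly isomorphic, so we may take
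\[
P:=\{(x,t):x/4\leq t\leq x/2\}.
\]
For $\theta\in[0,\frac12]$ put
\[
p_\theta:=(1,\theta),\qquad\ell_\theta:=\bbr p_\theta,\qquad\pi_\theta(x,t):=t-\theta x.
\]
Note that $|\pi_\theta(z)|\leq\frac32\|z\|$. A point $z$ is \emph{below} $\ell_\theta$ if $\pi_\theta(z)<0$. We identify the rays of $P$ with their slopes, and write
\[
F:=[\tfrac14,\tfrac12]\setminus\Theta=\bigcup_{m\geq1}F_m
\]
with each $F_m$ closed. The slope $0$ does not belong to $F$. It serves as a reference direction.

Suppose we are given, for $k\geq1$, integers $n_k\geq1$, slopes $a_k\in[0,\frac12]$ and positive numbers $L_k,\epsilon_k$. A \emph{label} of \emph{depth} $k\geq0$ is a word $\sigma=(j_1,\ldots,j_k)$ of integers with $|j_i|\leq n_i$. The labels form a locally finite tree, in which the parent $\sigma^-$ of $\sigma$ is obtained by deleting the last letter. For $\sigma$ of depth $k\geq1$ define the square
\begin{equation}
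\label{squares}
D_\sigma:=o_k+\frac{j_kL_k}{n_k}(1,a_k)+[-\epsilon_k,\epsilon_k]^2,\qquad o_k:=\big((-1)^{k-1}10L_k,\,0\big).
\end{equation}
Given $d=(d_\sigma)\in\prod_\sigma D_\sigma$, put $z_\emptyset(d):=0$ and $z_\sigma(d):=z_{\sigma^-}(d)+d_\sigma$. Let $K(d)$ be the set of limits of $z_\sigma(d)$ along the infinite branches of the tree.

\begin{ppsn}
\label{blinds}
For each $m$, the numbers $n_k,a_k,L_k,\epsilon_k$ can be chosen so that the following hold.
\begin{enumerate}
\item[(1)] $L_1=10^{-3}$, $L_{k+1}\leq L_k/100$ and $\epsilon_k\leq L_{k+1}$.
\item[(2)] $\sum_\sigma|D_\sigma|<\infty$.
\item[(3)] If $\theta\in[0,\frac12]\setminus F_m$, then $|\pi_\theta(K(d))|=0$ for every $d$.
\item[(4)] If $\theta\in F_m$, then $\pi_\theta(K(d))$ contains an interval of positive length for every $d$.
\end{enumerate}
\end{ppsn}

The proof is in the appendix. By (1), we have $\|d_\sigma\|\leq12L_k$ for $\sigma$ of depth $k$. Hence
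\begin{equation}
\label{tail}
\|z_\tau(d)-z_\sigma(d)\|\leq13L_{k+1}\quad\textrm{if $\sigma$ has depth $k$ and $\tau$ descends from $\sigma$.}
\end{equation}
In particular the limits along branches exist, and $K(d)$ is compact.

Fix such a tree for every $m$. From now on, labels are taken from the disjoint union of these trees. Labels from different trees never interact, and $L_k$ always refers to the tree under discussion.

\begin{dfn}\rm
A \emph{bead} is a pair $(\sigma,z)$, where $\sigma$ is a label and $z=(x_0,t_0)\in\bbr^2$. We call $z$ its \emph{tip}. If $\sigma$ has depth $k$, the \emph{track} of the bead is the curve
\[
x=x_0+(-1)^k|t-t_0|.
\]
An \emph{admissible pair} of depth $k\geq1$ is a pair $e=(B,C)$ of beads $B=(\sigma^-,z)$ and $C=(\sigma,z')$, where $\sigma$ has depth $k$ and $z'-z\in D_\sigma$. We call $B$ the parent and $C$ the child in $e$.
\end{dfn}

Tracks are graphs of $1$-Lipschitz functions of time. We shall use two consequences of this repeatedly.
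\begin{enumerate}
\item[(T1)] When the time increases by $\Delta$ along a track, $\pi_\theta$ increases by at least $\Delta/2$. In particular each track meets $\ell_\theta$ exactly once.
\item[(T2)] A track through a point $(x,t)$ with $x\neq0$ and $|t|\leq|x|/2$ meets $\ell_0$ at a point whose abscissa has the sign of $x$.
\end{enumerate}

\begin{lmma}
\label{crossings}
The tracks of an admissible pair of depth $k$ meet in exactly two points. One is earlier than both tips and the other is later than both. The distance from either point to either tip equals their time difference, and lies in $[3L_k,7L_k]$.
\end{lmma}
\textit{Proof.} After a reflection in $x$ we may assume that $k$ is odd. Let $(x_0,t_0)$ be the tip of the parent and $(x_0+\xi,t_0+\eta)$ that of the child. Then $8L_k\leq\xi\leq12L_k$ and $|\eta|\leq2L_k$. The tracks meet when $|t-t_0|+|t-t_0-\eta|=\xi$, that is, when $t-t_0=(\eta\pm\xi)/2$. The assertions follow. \hfill$\Box$

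\medskip
An admissible pair together with one of these two points will be called a \emph{crossing}. The depth of a crossing is that of the pair. Its position and time are those of the point.

A \emph{shape} with top $\sigma$ is a set $S$ consisting of $\sigma$ and some of its descendants, subject to two conditions. First, $\tau^-\in S$ for all $\tau\in S\setminus\{\sigma\}$. Second, there are only finitely many $\tau\notin S$ with $\tau^-\in S$. There are countably many shapes.

A \emph{particle} of shape $S$ is a set of beads $\{(\tau,z_\tau):\tau\in S\}$ such that $z_\tau-z_{\tau^-}\in D_\tau$ for all $\tau\in S\setminus\{\sigma\}$. The admissible pairs formed by its beads are called its \emph{links}, and $(\sigma,z_\sigma)$ is its \emph{head}. One should think of the whole particle as travelling along the track of its head.

The tip of the head and the displacements $z_\tau-z_{\tau^-}$ identify the set of particles of shape $S$ with
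\[
X_S:=\bbr^2\times\prod_{\tau\in S\setminus\{\sigma\}}D_\tau.
\]
On each $D_\tau$ we use normalised Lebesgue measure. On $\bbr^2$ we use Lebesgue measure multiplied by $|D_\sigma|^{-1}$, or by $1$ if $\sigma$ has depth $0$. Let $(X,\mu)$ be the disjoint union of these measure spaces. The group $\bbr^2$ acts on $X$ by translating all the tips, and this action preserves $\mu$.

Put $\Omega:=\Omega(X)$ and call its elements \emph{configurations}. The beads, links and heads of a configuration are those of its particles. Its admissible pairs and crossings are those formed by any of its beads, whether or not they belong to the same particle. A configuration has only finitely many beads of each depth, and hence only finitely many crossings of each depth.

\begin{lmma}
\label{typical}
Let $\theta\in[0,\frac12]$. Almost every $\omega\in\Omega$ has the following properties.
\begin{enumerate}
\item[(1)] Different particles have no bead in common. Different crossings have different times, and no crossing lies on $\ell_\theta$. The tracks of different beads meet $\ell_\theta$ at different points.
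\item[(2)] All but finitely many admissible pairs are links.
\item[(3)] If $\theta\notin F$, then for all but finitely many admissible pairs the two crossings lie on the same side of $\ell_\theta$.
\end{enumerate}
\end{lmma}
\textit{Proof.} Fix the number of particles and their shapes. The tips of any finitely many beads avoid a given Lebesgue null set almost everywhere. Each of the countably many coincidences excluded in (1) forces one of finitely many non-trivial affine relations between finitely many tips. This proves (1).

An admissible pair inside one particle is a link. Consider two different particles $y$ and $y'$. Fix $y$, the displacements of $y'$, and a label $\tau$. The tips of the head of $y'$ for which the $\tau^-$-bead of $y$ and the $\tau$-bead of $y'$ form an admissible pair make up a set of area at most $|D_\tau|$. Only labels from the tree of $y'$ occur here. So (2) follows from Prop.~\ref{blinds}(2) and the Borel--Cantelli lemma.

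By (2), it is enough to prove (3) for the links of a single particle $y$. Extend the displacements of $y$ to an element $d$ of $\prod_\tau D_\tau$, using the centre of $D_\tau$ wherever no displacement is given. The tips of $y$ are then $z+z_\tau(d)$ for some $z\in\bbr^2$. Put $K_y:=z+K(d)$. By Prop.~\ref{blinds}(3) and Fubini's theorem, the compact set $K_y$ misses $\ell_\theta$ for almost every $y$. By (\ref{tail}) and Lemma~\ref{crossings}, the two crossings of a link of depth $k$ are within $8L_k$ of one and the same point of $K_y$. For large $k$ they therefore lie on the same side of $\ell_\theta$. \hfill$\Box$

\medskip
For $y\in X$, let $u_\theta(y)$ be the abscissa of the point where the track of the head of $y$ meets $\ell_\theta$. Put
\[
X_+:=\{u_0>0\},\qquad X_-:=X\setminus X_+,\qquad\clh:=L^2(\Omega(X_+)).
\]
By (T2), $X_+=\{u_\theta>0\}$ for every $\theta\in[0,\frac12]$. We have $L^2(\Omega)=L^2(\Omega(X_-))\otimes\clh$. Denote the vacuum of the first factor by $v_-$, and put $\cln:=1\otimes B(\clh)$.

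Let $\Gamma_p$ be the unitary on $L^2(\Omega)$ given by translation by $p\in\bbr^2$. The group $\{\Gamma_p\}$ is strongly continuous. Since $u_\theta(y+sp_\theta)=u_\theta(y)+s$, we have $X_++p\subset X_+$ for $p\in P$. So the formulas
\begin{equation}
\label{free}
\Gamma_p(1\otimes T)\Gamma_p^*=1\otimes\alpha^{\rm fr}_p(T),\qquad\Gamma_p(v_-\otimes\xi)=v_-\otimes V^{\rm fr}_p\xi
\end{equation}
define an $E_0$-semigroup $\alpha^{\rm fr}$ over $P$ on $B(\clh)$ and a unit $V^{\rm fr}$ of it. This is the CCR flow of the translations of $L^2(X_+)$. It is built from the two $P$-modules $\{x\geq\pm|t|\}$, in the terminology of \cite{ASS,AS}.

\begin{lmma}
\label{free rays}
Let $\theta\in[\frac14,\frac12]$ and $p:=p_\theta$.
\begin{enumerate}
\item[(1)] The semigroup $\{\alpha^{\rm fr}_{sp}\}_{s\geq0}$ is conjugate to the CCR flow of infinite index.
\item[(2)] For $0\leq r<s$, the projection $\alpha^{\rm fr}_{rp}\big(V^{\rm fr}_{(s-r)p}(V^{\rm fr}_{(s-r)p})^*\big)$ is multiplication by the indicator function of the set of configurations having no particle with $r<u_\theta\leq s$.
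\end{enumerate}
\end{lmma}
\textit{Proof.} We write each module as the product of its boundary and a ray, as in Prop.~2.3 of \cite{AS}. Explicitly, on $X_S$ replace the tip $(x_0,t_0)$ of the head by the coordinates $(u_\theta,c)$, where $c:=\pi_\theta(x_0,t_0)$. The difference $u_\theta-x_0$ is a function of $c$, so this change of coordinates preserves Lebesgue measure. Translation by $sp$ adds $s$ to $u_\theta$ and fixes all the other coordinates. On $L^2(X_+)$ it is therefore a right shift of infinite multiplicity. Both statements follow. \hfill$\Box$

\section{The wave operators}

We now let the particles interact at the crossings. For each $\theta$ we discard the null set on which Lemma~\ref{typical}(1) fails for $\theta$ or for $0$.

Let $e=(B,C)$ be an admissible pair of a configuration. The \emph{switch} $\kappa_e$ acts on the configuration as follows.
\begin{enumerate}
\item[(a)] If $B$ is a head and $e$ is a link, then $\kappa_e$ \emph{cuts} $e$. That is, $C$ and its descendants in the particle of $B$ become a separate particle, with head $C$.
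\item[(b)] If $B$ and $C$ are both heads, and the particle of $B$ has no bead with the label of $C$, then $\kappa_e$ \emph{joins} the two particles into one. The pair $e$ becomes a link.
\item[(c)] In all other cases $\kappa_e$ does nothing.
\end{enumerate}

\begin{lmma}
\label{switches}
Let $e=(B,C)$ be an admissible pair of depth $k$.
\begin{enumerate}
\item[(1)] The switch $\kappa_e$ is an involution on the configurations with a given set of beads. It adds or removes no link other than $e$.
\item[(2)] Its effect depends only on the links with child $B$, the links with child $C$, and the links from $B$ to a bead with the label of $C$. All these have depth $k-1$ or $k$.
\item[(3)] If $f$ is an admissible pair having no bead in common with $e$, then $\kappa_e\kappa_f=\kappa_f\kappa_e$.
\end{enumerate}
\end{lmma}
\textit{Proof.} The operations (a) and (b) take shapes to shapes and undo each other. This gives (1). A bead is a head exactly when it is not the child in any link, which gives (2). Statement (3) follows from (1) and (2). \hfill$\Box$

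\medskip
Let $k\geq1$ and $\theta\in[0,\frac12]$. Given $\omega\in\Omega$, list its crossings of depth at most $k$ which lie below $\ell_\theta$, in order of increasing time. Apply the corresponding switches in this order, and call the result $\Phi^k_\theta(\omega)$. The list is finite and depends only on the set of beads, which the switches do not change. Hence $\Phi^k_\theta$ is a Borel bijection modulo null sets. Its inverse applies the same switches in the opposite order.

\begin{lmma}
\label{measure}
The map $\Phi^k_\theta$ preserves $\nu$. The unitary
\[
W^k_\theta f:=f\circ(\Phi^k_\theta)^{-1}\qquad(f\in L^2(\Omega))
\]
commutes with $\Gamma_p$ for every $p\in\ell_\theta$.
\end{lmma}
\textit{Proof.} Let $S_1$ be a shape with top $\sigma^-$ which does not contain $\sigma$, and let $S_2$ be a shape with top $\sigma$. Consider the pairs in $X_{S_1}\times X_{S_2}$ whose heads form an admissible pair. Joining maps this set bijectively onto $X_{S_1\cup S_2}$. It carries $\mu\otimes\mu$ to $\mu$, because the factor $|D_\sigma|^{-1}$ turns Lebesgue measure for the second head into normalised Lebesgue measure on $D_\sigma$.

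Number the particles of a configuration by the abscissae of the tips of their heads. On the $n$-particle configurations, $\nu$ then becomes the restriction of $\mu^{\otimes n}$ to the increasing $n$-tuples. There is a countable Borel partition of $\Omega$ such that, on each piece, $\Phi^k_\theta$ is one fixed finite sequence of cuts, joins and permutations of coordinates. All these operations preserve the product measures. Since $\Phi^k_\theta$ is bijective, it preserves $\nu$.

A translation by $p\in\ell_\theta$ preserves the order of the crossings and the side of $\ell_\theta$ on which each lies. So it commutes with $\Phi^k_\theta$. \hfill$\Box$

\medskip
The next proposition expresses causality. When the line $\ell_0$ is rotated about the origin to $\ell_\theta$, nothing passes between the two sides of the origin. Put
\[
\Psi^k_\theta:=\Phi^k_\theta\circ(\Phi^k_0)^{-1},\qquad Y^k_\theta:=W^k_\theta(W^k_0)^*.
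\]

\begin{ppsn}
\label{causality}
Modulo null sets, $\Psi^k_\theta$ maps each of $\Omega(X_-)$ and $\Omega(X_+)$ onto itself, and
\[
\Psi^k_\theta(\omega_-\cup\omega_+)=\Psi^k_\theta(\omega_-)\cup\Psi^k_\theta(\omega_+)\qquad(\omega_\pm\in\Omega(X_\pm)).
\]
Consequently $Y^k_\theta=Y^k_{\theta,-}\otimes Y^k_{\theta,+}$, where the two factors are the unitaries induced by these restrictions. Both factors fix the vacuum.
\end{ppsn}
\textit{Proof.} Let $E_\theta$ be the set of crossings of depth at most $k$ below $\ell_\theta$. Suppose that a crossing in $E_\theta\setminus E_0$ and a crossing in $E_\theta\cap E_0$ involve a common bead. Both lie on the track of that bead, so the second is the earlier one by (T1). By Lemma~\ref{switches}(3), we may therefore compute $\Phi^k_\theta$ by first applying the switches of $E_\theta\cap E_0$ in time order, and then the remaining ones in time order. The same is true of $\Phi^k_0$.

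The common part cancels in $\Psi^k_\theta$. Thus $\Psi^k_\theta$ applies the switches of $E_0\setminus E_\theta$ in order of decreasing time, followed by those of $E_\theta\setminus E_0$ in order of increasing time. All these crossings lie strictly between $\ell_0$ and $\ell_\theta$, so they satisfy $x\neq0$ and $|t|\leq|x|/2$.

Call a bead positive or negative according as it belongs to $\omega_+$ or to $\omega_-$. We claim that after each switch:
\begin{enumerate}
\item[(i)] no link joins beads of opposite signs, and
\item[(ii)] a particle made of positive beads lies in $X_+$, and a particle made of negative beads lies in $X_-$.
\end{enumerate}
Both statements hold at the start. Suppose that the next switch belongs to a crossing of $e=(B,C)$. By (T2), the tracks of $B$ and $C$ meet $\ell_0$ on the same side of the origin.

If $B$ and $C$ have opposite signs, then $e$ is not a link by (i), and they are not both heads by (ii). So the switch does nothing.

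If $B$ and $C$ have the same sign, then (i) remains true. The only head that can be created is $C$, and this requires $B$ to be a head. In that case the track of $B$, and hence that of $C$, is on the side prescribed by (ii). This proves the claim. Moreover, by (i) and Lemma~\ref{switches}(2), the switch acts exactly as it would if the beads of the other sign were absent.

The displayed formula follows, and so does the invariance of $\Omega(X_\pm)$. The same argument applies to the inverse map. The last assertions now follow from Lemma~\ref{measure} and from $\Psi^k_\theta(\emptyset)=\emptyset$. \hfill$\Box$

\medskip
So far the slope $\theta$ has been arbitrary. The set $F$ enters when we remove the bound on the depth.

\begin{ppsn}
\label{convergence}
Let $\theta\in[0,\frac12]\setminus F$. There is a unitary $W_\theta$ such that $W^k_\theta\to W_\theta$ and $(W^k_\theta)^*\to W_\theta^*$ strongly as $k\to\infty$.
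\end{ppsn}
\textit{Proof.} Let $\omega$ satisfy the conclusions of Lemma~\ref{typical}. Choose $k_0\geq1$ such that every admissible pair of depth greater than $k_0$ is a link of $\omega$ and has both its crossings on one side of $\ell_\theta$. We claim that
\begin{equation}
\label{stable}
\Phi^k_\theta(\omega)=\Phi^{k_0}_\theta(\omega)\qquad(k\geq k_0).
\end{equation}
By Lemma~\ref{switches}(2), the switches of depth greater than $k_0$ have no influence on those of depth at most $k_0$. It remains to show that a pair $e=(B,C)$ of depth $j$, with $k_0<j\leq k$, is a link of $\Phi^k_\theta(\omega)$.

All admissible pairs of depth $j$ are links of $\omega$. So $e$ is the only admissible pair with child $C$, and also the only one from $B$ to a bead with the label of $C$. It follows that $\kappa_e$ reverses the status of $e$ whenever $B$ is a head, and does nothing otherwise.

If both crossings of $e$ are above $\ell_\theta$, then $\kappa_e$ is never applied. If both are below, it is applied twice, at times within $7L_j$ of the time of the tip of $B$. Whether $B$ is a head can change only at a crossing of a pair with child $B$. By Lemma~\ref{crossings}, the time of such a crossing differs from that of the tip of $B$ by at least $3L_{j-1}>7L_j$. Hence $B$ is a head at both applications of $\kappa_e$ or at neither. In either case $e$ is a link at the end. This proves (\ref{stable}).

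The sets
\[
\Omega_n:=\{\omega:\Phi^k_\theta(\omega)=\Phi^n_\theta(\omega)\textrm{ for all }k\geq n\}
\]
therefore increase to a conull set. If $f$ is supported in $\Omega_n$, then $W^k_\theta f=W^n_\theta f$ for all $k\geq n$. So $W^k_\theta$ converges strongly to an isometry $W_\theta$.

The proof of (\ref{stable}) works equally well when the switches are applied in order of decreasing time. Hence $(W^k_\theta)^*$ also converges strongly to an isometry. That isometry must be $W_\theta^*$, so $W_\theta$ is unitary. \hfill$\Box$

\section{Proof of the main theorem}

We first record a necessary condition for type I. It is the elementary half of the description of type I by finite random sets in \cite{Tsirelson,Liebscher}, and we include a proof.

Let $\gamma$ be a one-parameter $E_0$-semigroup on $B(\clh)$, and let $V$ be a unit consisting of isometries. For $0\leq r<s$ and $n\geq1$, put
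\begin{equation}
\label{counting}
Q_{r,s}:=\gamma_r(V_{s-r}V_{s-r}^*),\qquad N_n:=\sum_{j=0}^{2^n-1}\big(1-Q_{j2^{-n},(j+1)2^{-n}}\big).
\end{equation}

\begin{lmma}
\label{tight}
If $\gamma$ is of type I, then for every $\xi\in\clh$,
\[
\lim_{R\to\infty}\ \sup_n\|1_{(R,\infty)}(N_n)\xi\|=0.
\]
\end{lmma}
\textit{Proof.} The vectors $\xi$ with this property form a closed subspace. So it suffices to treat $\xi=u^1_{t_1}\cdots u^q_{t_q}\zeta$, where the $u^i$ are units and $t_1+\cdots+t_q=1$.

The operators $V_t^*u^i_t$ and $(u^i_t)^*u^i_t$ are scalars, and they are continuous and multiplicative in $t$. Hence there is $c_i\geq0$ such that
\[
|V_t^*u^i_t|^2=e^{-c_it}\,(u^i_t)^*u^i_t.
\]
Suppose that $[r,s]$ is contained in the $i$-th interval of the partition of $[0,1]$ into lengths $t_1,\ldots,t_q$. We can write $\xi=Tu^i_{s-r}\zeta'$, where $T$ is a multiple of an isometry and $\gamma_r(\cdot)T=T(\cdot)$. Then
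\[
Q_{r,s}\xi=TV_{s-r}V_{s-r}^*u^i_{s-r}\zeta',\qquad\textrm{so}\qquad\|Q_{r,s}\xi\|^2=e^{-c_i(s-r)}\|\xi\|^2.
\]
Fewer than $q$ dyadic intervals of a given length are not contained in an interval of the partition. Therefore
\[
\langle N_n\xi,\xi\rangle\leq(q+\max_ic_i)\|\xi\|^2
\]
for all $n$. Chebyshev's inequality completes the proof. \hfill$\Box$

\medskip
Since $0\notin F$, Prop.~\ref{convergence} provides the unitary $W_0$. For $p\in\bbr^2$ define
\[
U_p:=W_0\Gamma_pW_0^*,\qquad U^k_p:=W^k_0\Gamma_p(W^k_0)^*.
\]
These are strongly continuous unitary representations of $\bbr^2$, and $U^k_p\to U_p$ strongly for every $p$.

\begin{ppsn}
\label{semigroup}
The formulas
\begin{equation}
\label{alpha}
U_p(1\otimes T)U_p^*=1\otimes\alpha_p(T),\qquad U_p(v_-\otimes\xi)=v_-\otimes V_p\xi\qquad(p\in P)
\end{equation}
define an $E_0$-semigroup $\alpha$ over $P$ on $B(\clh)$ and a unit $V$ of $\alpha$ consisting of isometries.
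\end{ppsn}
\textit{Proof.} Let $p\in P$ lie on $\ell_\theta$. Since $W^k_\theta$ commutes with $\Gamma_p$, we have
\begin{equation}
\label{rotate}
U^k_p=(Y^k_\theta)^*\,\Gamma_p\,Y^k_\theta.
\end{equation}
By Prop.~\ref{causality} and (\ref{free}), it follows that $U^k_p\cln(U^k_p)^*\subset\cln$ and $U^k_p(v_-\otimes\clh)\subset v_-\otimes\clh$. Both inclusions pass to the strong limit. So (\ref{alpha}) defines a unital normal endomorphism $\alpha_p$ and an isometry $V_p$. The semigroup laws and the continuity are inherited from $U$. Applying $U_p(1\otimes T)=(1\otimes\alpha_p(T))U_p$ to $v_-\otimes\xi$ gives $V_pT=\alpha_p(T)V_p$. \hfill$\Box$

\begin{ppsn}
\label{type I}
If $\theta\in\Theta$, then $\{\alpha_{sp_\theta}\}_{s\geq0}$ is conjugate to the CCR flow of infinite index.
\end{ppsn}
\textit{Proof.} By Prop.~\ref{convergence}, the unitaries $Y^k_\theta$ converge strongly to the unitary $Y:=W_\theta W_0^*$, and their adjoints converge strongly to $Y^*$. Each $Y^k_\theta$ normalises $\cln$, so $Y\cln Y^*=\cln$. Passing to the limit in (\ref{rotate}) gives $U_{sp_\theta}=Y^*\Gamma_{sp_\theta}Y$ for $s\geq0$. Thus conjugation by $Y$ is an automorphism of $\cln\cong B(\clh)$ which intertwines $\alpha_{sp_\theta}$ with $\alpha^{\rm fr}_{sp_\theta}$. Now apply Lemma~\ref{free rays}(1). \hfill$\Box$

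\medskip
For the remaining rays we follow a single cascade. Given $\omega\in\Omega(X_+)$, consider the beads which are heads of $\Psi^k_\theta(\omega)$ for all sufficiently large $k$. Let $Z_\theta(\omega)$ be the set of abscissae of the points where their tracks meet $\ell_\theta$.

\begin{lmma}
\label{cascade}
Let $\theta\in F$. There is a Borel set $G\subset\Omega(X_+)$ with $0<\nu(G)<\infty$ such that $Z_\theta(\omega)\cap(0,1)$ is infinite for almost every $\omega\in G$.
\end{lmma}
\textit{Proof.} Choose $m$ with $\theta\in F_m$. Consider the particles $y$ whose shape is the whole $m$-th tree. Such a particle is given by the tip $z=(x_0,t_0)$ of its head and its displacements $d$. Let $G$ be the set of configurations $\{y\}$ for which
\[
0.4\leq x_0\leq0.6\qquad\textrm{and}\qquad(z+K(d))\cap\ell_\theta\neq\emptyset.
\]
This is a closed condition on $(z,d)$. For fixed $d$, the set of such $z$ has area $0.2\,|\pi_\theta(K(d))|$. By Prop.~\ref{blinds}(4) and (\ref{tail}), this area is positive and bounded. So $0<\nu(G)<\infty$. The track of the head lies in $\{x\geq0.4\}$, so $G\subset\Omega(X_+)$.

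Let $\omega=\{y\}\in G$. All its admissible pairs are links. By (\ref{tail}), we have $|\pi_\theta(z)|\leq20L_1=0.02$, and hence $t_0\geq0.08$. All crossings lie within $20L_1$ of $z$, and hence above $\ell_0$. It follows that $\Psi^k_\theta(\omega)=\Phi^k_\theta(\omega)$.

Choose a branch $B_0,B_1,B_2,\ldots$ of beads of $y$, starting at the head, whose tips $z_j$ converge to a point of $\ell_\theta$. Put $e_j:=(B_{j-1},B_j)$. By (\ref{tail}), for $j\geq1$,
\[
|\pi_\theta(z_j)|\leq20L_{j+1}\leq L_j/5.
\]
The two crossings of $e_j$ lie on the track of $B_j$, one at least $3L_j$ earlier than $z_j$ and the other at least $3L_j$ later. By (T1), the earlier one is below $\ell_\theta$ and the later one is above it. Also, the earlier crossing of $e_j$ precedes that of $e_{j+1}$, since the latter is within $7L_{j+1}$ of $z_j$.

Now compute $\Phi^k_\theta(\omega)$. The bead $B_0$ is always a head, so $e_1$ is cut at its earlier crossing. It is never restored, because its later crossing is not on the list. Thus $B_1$ is a head when the earlier crossing of $e_2$ occurs, and $e_2$ is cut as well. By induction, $B_0,\ldots,B_k$ are heads of $\Phi^k_\theta(\omega)$.

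So each $B_j$ contributes a point to $Z_\theta(\omega)$. By (T1), for $j\geq1$ its track meets $\ell_\theta$ within $L_j$ of $z_j$, so this point lies in $(0,1)$. For almost every $\omega$ these points are distinct, by Lemma~\ref{typical}(1). \hfill$\Box$

\begin{ppsn}
\label{type II}
If $\theta\in F$, then $\{\alpha_{sp_\theta}\}_{s\geq0}$ is of type II.
\end{ppsn}
\textit{Proof.} Write $p:=p_\theta$. The semigroup has the unit $\{V_{sp}\}_{s\geq0}$, so we need only show that it is not of type I. Define $Q_{r,s}$ and $N_n$ by (\ref{counting}), using this unit.

Let $\alpha^k$ and $V^k$ be defined by (\ref{alpha}) with $U^k$ in place of $U$, and put
\[
Q^k_{r,s}:=\alpha^k_{rp}\big(V^k_{(s-r)p}(V^k_{(s-r)p})^*\big).
\]
The operators $V^k_{sp}$ and their adjoints are compressions of $U^k_{\pm sp}$. So they converge strongly to $V_{sp}$ and $V_{sp}^*$. Since $\alpha^k_{rp}$ is implemented by $U^k_{rp}$, it follows that $Q^k_{r,s}\to Q_{r,s}$ strongly.

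By (\ref{rotate}) and Prop.~\ref{causality}, the unitary $Y^k_{\theta,+}$ carries $\alpha^k_{sp}$ and $V^k_{sp}$ to $\alpha^{\rm fr}_{sp}$ and $V^{\rm fr}_{sp}$. Lemma~\ref{free rays}(2) then shows that $Q^k_{r,s}$ is multiplication by the indicator function of
\[
\{\omega\in\Omega(X_+):\Psi^k_\theta(\omega)\textrm{ has no particle with }r<u_\theta\leq s\}.
\]
Hence the strong limit $Q_{r,s}$ is also multiplication by an indicator function. If $Z_\theta(\omega)$ meets $(r,s]$, then $\omega$ lies outside the displayed set for all large $k$. So the indicator function of $Q_{r,s}$ vanishes at almost every such $\omega$.

Thus $N_n$ is multiplication by a function which, at almost every $\omega$, is at least the number of intervals $(j2^{-n},(j+1)2^{-n}]\subset(0,1]$ that meet $Z_\theta(\omega)$. Let $G$ be as in Lemma~\ref{cascade}. Then $N_n\to\infty$ almost everywhere on $G$. Consequently, for every $R$,
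\[
\lim_{n\to\infty}\|1_{(R,\infty)}(N_n)1_G\|^2=\nu(G)>0.
\]
By Lemma~\ref{tight}, the semigroup is not of type I. \hfill$\Box$

\medskip
\textit{Proof of Theorem \ref{main}.} Let $\alpha$ be the $E_0$-semigroup of Prop.~\ref{semigroup}. It has the unit $V$. For $p=p_\theta$, statements (1) and (2) are Prop.~\ref{type I} and Prop.~\ref{type II}. Any other non-zero $p\in P$ is a positive multiple of some $p_\theta$. A linear change of time preserves both the type and the conjugacy class of the CCR flow of infinite index, so the statements hold for $p$ as well. \hfill$\Box$

\medskip
\textit{Proof of Corollary \ref{commuting}.} Apply the theorem to $[0,\infty)^2$, and put $\beta_t:=\alpha_{(t,0)}$ and $\gamma_t:=\alpha_{(0,t)}$. For the first pair, let $\Theta$ consist of the two coordinate axes. For the second, let $\Theta$ be the complement of the countable set of interior rays with rational slope. Both sets are $G_\delta$. \hfill$\Box$

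\medskip
\textit{Proof of Corollary \ref{higher}.} The dual cone of $P$ has non-empty interior. So there are linear functionals $\phi_1,\phi_2$, non-negative on $P$, with $\phi_1(p)\phi_2(q)\neq\phi_2(p)\phi_1(q)$. The map $\phi:=(\phi_1,\phi_2)$ sends $P$ into $[0,\infty)^2$, and sends $p$ and $q$ to linearly independent vectors. Let $\alpha$ be given by the theorem, with $\Theta$ consisting of the ray through $\phi(p)$. Then $\{\alpha_{\phi(z)}\}_{z\in P}$ has the required properties. \hfill$\Box$

\section{Appendix}

It remains to prove Prop.~\ref{blinds}. Compact sets with prescribed projections are well known \cite{Davies,Talagrand,Falconer}. We need a set with a tree structure, whose projections behave as required for every choice of the displacements in their squares. We therefore give the construction in full.

Fix $m$ and put $\delta(\theta):=\min\{1,{\rm dist}(\theta,F_m)\}$, with $\delta:=1$ if $F_m$ is empty.

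\medskip
\textit{The slopes.} Choose closed intervals $J_1,J_2,\ldots$ in $[0,\frac12]\setminus F_m$ such that every point of that set lies in infinitely many of them. The sequence $(a_k)$ will consist of consecutive finite blocks. The $i$-th block increases from the left endpoint of $J_i$ to its right endpoint. Put
\[
\lambda_k:=1+2^{-k}+\frac{|a_{k+1}-a_k|}{\delta(a_{k+1})},\qquad\Lambda_k:=\lambda_1\cdots\lambda_{k-1},
\]
with $\Lambda_1:=1$. Let $k_i$ be the first index of the $i$-th block. For every $k$ in that block,
\[
\Lambda_k\leq c_i:=\Lambda_{k_i}\exp\Big(1+\frac{|J_i|}{\min_{J_i}\delta}\Big).
\]
The number $c_i$ depends only on $J_i$ and on the earlier blocks. So we can choose the blocks one after another, making the gaps in the $i$-th block at most $1/(ic_i)$. This gives
\begin{equation}
\label{sweep}
\liminf_{k\to\infty}\Lambda_k|\theta-a_k|=0\qquad(\theta\in[0,\tfrac12]\setminus F_m).
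\end{equation}

\textit{The scales.} Choose integers $n_k\geq100\cdot2^k\Lambda_{k+1}$ and put
\[
L_1:=10^{-3},\qquad L_{k+1}:=\frac{\lambda_kL_k}{2n_k}.
\]
Let $b_k:=\prod_{i\leq k}(2n_i+1)$ be the number of labels of depth $k$. Choose $\epsilon_k>0$ so small that
\begin{equation}
\label{epsilon}
\epsilon_k\leq L_{k+1},\qquad b_k\epsilon_k^2\leq2^{-k},\qquad3\epsilon_k\leq2^{-k}\delta(a_{k+1})\frac{L_k}{n_k}.
\end{equation}
Statements (1) and (2) of Prop.~\ref{blinds} are now immediate, and therefore (\ref{tail}) is available. We also have
\begin{equation}
\label{length}
b_{k-1}L_k=L_1\Lambda_k\prod_{i<k}\Big(1+\frac1{2n_i}\Big)\leq\Lambda_k,\qquad b_{k-1}L_{k+1}\leq\frac{\Lambda_{k+1}}{2n_k}\leq\frac{2^{-k}}{200}.
\end{equation}

\textit{Proof of (3).} Let $\sigma$ have depth $k-1$. By (\ref{squares}) and (\ref{tail}), the limits along the branches through $\sigma$ lie within $14L_{k+1}$ of the segment
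\[
\{z_\sigma(d)+o_k+s(1,a_k):|s|\leq L_k\}.
\]
The image of this segment under $\pi_\theta$ has length $2L_k|\theta-a_k|$. Summing over $\sigma$ and using (\ref{length}), we obtain
\[
|\pi_\theta(K(d))|\leq b_{k-1}\big(2L_k|\theta-a_k|+42L_{k+1}\big)\leq2\Lambda_k|\theta-a_k|+2^{-k}.
\]
By (\ref{sweep}), the left side is zero when $\theta\notin F_m$.

\medskip
\textit{Proof of (4).} Let $\theta\in F_m$ and put $\rho_k:=L_k|\theta-a_k|>0$. Since $|\theta-a_{k+1}|\geq\delta(a_{k+1})$, the definition of $\lambda_k$ gives
\[
\lambda_k|\theta-a_{k+1}|\geq|\theta-a_{k+1}|+|a_{k+1}-a_k|+2^{-k}\delta(a_{k+1})\geq|\theta-a_k|+2^{-k}\delta(a_{k+1}).
\]
Multiplying by $L_k/(2n_k)$ and using (\ref{epsilon}), we get
\begin{equation}
\label{cover}
\rho_{k+1}\geq\frac{\rho_k}{2n_k}+\frac32\epsilon_k.
\end{equation}

For $\sigma$ of depth $k$, put $w_\sigma:=\pi_\theta\big(z_\sigma(d)+\sum_{i>k}o_i\big)$. Let $\sigma$ have depth $k-1$, and let $\tau$ run through its children. Up to errors of at most $\frac32\epsilon_k$, the numbers $w_\tau$ are
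\[
w_\sigma+j\rho_k/n_k\qquad(|j|\leq n_k).
\]
By (\ref{cover}), every real number within $\rho_k$ of $w_\sigma$ is therefore within $\rho_{k+1}$ of $w_\tau$ for some child $\tau$.

Start from any number within $\rho_1$ of $w_\emptyset$ and repeat this step. We obtain a branch along which $w_\sigma$ converges to that number. Since $\sum_{i>k}o_i\to0$, the number belongs to $\pi_\theta(K(d))$. Thus $\pi_\theta(K(d))$ contains $[w_\emptyset-\rho_1,w_\emptyset+\rho_1]$. \hfill$\Box$

\end{document}
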